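\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Fh}{\widehat{F}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SL}{\operatorname{SL}}

\title[Non-preservation of automatic continuity]{On non-preservation of automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a Polish group $H$ P-slender if all abstract homomorphisms from Polish groups to $H$ are continuous. Such a group is torsion-free and contains neither the rationals nor the $p$-adic integers, and for abelian $H$ these conditions are sufficient. We prove in ZFC that they are not sufficient in general, and that P-slenderness is not preserved by split extensions. The reason is that Dudley's theorem fails for crossed homomorphisms: Higman's inverse limit of free groups acts continuously on a countable discrete free group, with a crossed homomorphism which is surjective on every nonempty open set.

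The construction also gives homomorphisms from this inverse limit to the infinite symmetric group and to the unitary group under which every neighborhood of the identity has dense image.
\end{abstract}

\maketitle

\section{Introduction}

We study which Polish groups receive only continuous homomorphisms. The known classification theorems for discrete targets say that discontinuity is always caused by a subgroup from a short list of abelian groups. We show that a non-discrete target can have an obstruction of a different kind, and that this obstruction can be created by forming a split extension of two groups which have none.

Say that a Polish group $H$ is \emph{P-slender} if every abstract homomorphism from a Polish group to $H$ is continuous. This is the topological counterpart of the notions considered by Corson and Kazachkov \cite{CK}. There a group is \emph{cm-slender}, or \emph{lcH-slender}, when all homomorphisms to it from completely metrizable groups, or from locally compact Hausdorff groups, have open kernel. It is \emph{n-slender} when each homomorphism to it from the Hawaiian earring group factors through one of the canonical retractions onto a free group of finite rank.

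Free groups and free abelian groups are slender in all three senses, by work of Specker, Higman and Dudley \cite{Sp,Hi,Du}. Closure under extensions is used in \cite{CK} to obtain the torsion-free virtually poly-free groups, and further large classes are found in \cite{Sl,BC,CCK}. Two complete classifications are available. Nunke \cite{Nu} proved that an abelian group is slender exactly when it omits $\mathbb Z/p\mathbb Z$, $\mathbb Q$, the $p$-adic integers $\mathbb Z_p$, and $\mathbb Z^\omega$. Corson and Varghese \cite{CV} proved that an arbitrary group is lcH-slender exactly when it is \emph{cotorsion-free}, meaning that it omits $\mathbb Q$ and all the groups $\mathbb Z/p\mathbb Z$ and $\mathbb Z_p$.

A P-slender group is cotorsion-free, and the converse holds for abelian groups (Observation \ref{necessary} and Proposition \ref{positive}). The converse in general would be the analogue of these two theorems. It would also settle, on the side of the target, the problem of topological rigidity with which Rosendal and Suarez open their survey \cite{RS}. We have not seen it stated as a conjecture, but we know of no earlier discontinuous homomorphism from a Polish group to a cotorsion-free Polish group. Our first theorem provides one.

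Let $\Fh$ be Higman's inverse limit of the free groups of finite rank. Recall that a \emph{crossed homomorphism} is a map satisfying $d(gh)=d(g)\cdot g(d(h))$. Following \cite{RS}, the \emph{characteristic group} of a homomorphism $\phi$ of Polish groups is $N_\phi=\bigcap_V\overline{\phi(V)}$, where $V$ ranges over the neighborhoods of the identity.

\begin{bigtheorem}\label{main}
There is a continuous action of $\Fh$ by automorphisms on a discrete free group $N$ of countably infinite rank, and a crossed homomorphism $d:\Fh\to N$ which maps every nonempty open set onto $N$. Moreover:
\begin{enumerate}
\item The group $H=N\rtimes\Fh$ is isomorphic to a closed subgroup of $S_\infty$. Its nontrivial abelian subgroups are isomorphic to $\mathbb Z$ or $\mathbb Z^2$, and its subgroups of cardinality $<2^{\aleph_0}$ are n-, cm-, and lcH-slender.
\item Both $N$ and $\Fh$ are P-slender, but $H$ is not: the homomorphism $g\mapsto d(g)g$ from $\Fh$ to $H$ has characteristic group $N$.
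\item Let $M=N/[N,N]$. All abelian subgroups of the Polish group $M\rtimes\Fh$ are countable and free abelian, yet this group admits $2^{2^{\aleph_0}}$ Polish group topologies.
\end{enumerate}
\end{bigtheorem}

Every countable subgroup of $H$ is P-slender in its discrete topology, and every abelian subgroup of $H$ is countable. So no list of forbidden subgroups, each of them countable or abelian, can characterize P-slenderness. Of the two preservation properties studied in \cite{CK}, the residual one carries over to Polish targets (Observation \ref{residual}), while closure under extensions fails even when the normal subgroup is discrete and free.

The groups $S_\infty$ and $U(\ell^2)$ are as rigid as possible when they occur as domains \cite{KR,Ts}. As targets they behave in the opposite way.

\begin{bigtheorem}\label{dense}
Let $\Sigma$ be the symmetric group $S_\infty$, the unitary group $U(\ell^2)$ with the strong topology, or the wreath product $K^\omega\rtimes S_\infty$ for an arbitrary Polish group $K$. There is a homomorphism $\Fh\to\Sigma$ under which every neighborhood of the identity has dense image.
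\end{bigtheorem}

Thus $\Fh$ has an action on a countably infinite set in which every open subgroup is highly transitive, and every Polish group is a closed subgroup of a characteristic group. Discontinuous homomorphisms to $S_\infty$ were previously obtained from matrix groups by Thomas \cite{Th} and Kallman \cite{Ka}; we know of no earlier one with dense image.

The crossed homomorphism is built by transfinite recursion. The plan is borrowed from the theory of cotorsion modules, where maps are extended along a filtration with countably generated steps (see \cite{EM}). To obtain such a filtration of $\Fh$ we use the algebraic extensions of free groups introduced by Takahasi \cite{Ta} and developed in \cite{KM,MVW}. The argument that the steps are countable was suggested by the theorem of Dyer and Scott \cite{DS} that the fixed subgroup of a periodic automorphism of a free group is a free factor.

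Section \ref{Background} collects background and the positive results mentioned above. Theorems \ref{main} and \ref{dense} are proved in Sections \ref{SecA} and \ref{SecB}.

\section{Some background}\label{Background}

Let $F_k$ be the free group on $a_0,\dots,a_{k-1}$, and map $F_{k+1}$ onto $F_k$ by killing $a_k$. The inverse limit of these discrete groups is the Polish group $\Fh$. Write $p_k:\Fh\to F_k$ for the projection and $U_k$ for its kernel. The $U_k$ are open normal subgroups of countable index and form a neighborhood basis at the identity. We regard each $F_k$ as a subgroup of $\Fh$, so that $a_j\in U_k$ for $j\geq k$.

We often use the Hopf property in the following form: an epimorphism between free groups of finite rank is an isomorphism unless the rank drops.

\begin{lemma}\label{higman}
If $A\leq\Fh$ is finitely generated, then $p_k$ is injective on $A$ for all large $k$. In particular $\Fh$ is locally free. Its abelian subgroups are cyclic.
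\end{lemma}

\begin{proof}
The ranks of the free groups $p_k(A)$ are nondecreasing and bounded, so the epimorphisms $p_{k+1}(A)\to p_k(A)$ are eventually isomorphisms. Since $\bigcap_kU_k$ is trivial, the first claim follows. An abelian subgroup $C$ is then locally cyclic and torsion-free, so any two of its nontrivial elements have a common nontrivial power. Hence $p_k$ is injective on $C$ as soon as it is nontrivial on $C$, and $C$ is cyclic.
\end{proof}

A homomorphism $\phi$ of Polish groups is continuous if and only if $N_\phi$ is trivial. Also, $N_\phi$ is a closed subgroup, and it consists of the limits of sequences $\phi(g_i)$ with $g_i\to 1$ \cite[Section 2]{RS}.

\begin{obs}\label{necessary}
P-slender groups are cotorsion-free. Indeed, a Hamel basis gives an epimorphism $\mathbb R\to\mathbb Q$ with dense kernel. For $C=\mathbb Z/p\mathbb Z$ or $C=\mathbb Z_p$, the limit along a nonprincipal ultrafilter is an epimorphism $C^\omega\to C$ with dense kernel. These maps remain discontinuous after composition with an abstract embedding into a Polish group.
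\end{obs}

\begin{obs}\label{residual}
A Polish group $H$ whose points are separated by homomorphisms to P-slender groups is P-slender. For if $\psi$ is such a homomorphism and $\phi$ maps a Polish group to $H$, then $\psi$ and $\psi\circ\phi$ are both continuous, and so $\psi$ kills $N_\phi$. Countable discrete free groups are P-slender by \cite{Du}, and therefore so is $\Fh$.
\end{obs}

The next result shows that the expected criterion is correct when enough commutativity is present. The abelian case is a form of the known link between nested equations and cotorsion groups (compare \cite{HH}).

\begin{proposition}\label{positive}
Let $\phi:G\to H$ be a homomorphism of Polish groups with $N_\phi$ cotorsion-free. If $H$ is abelian or $G$ is solvable, then $\phi$ is continuous.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the closure of the graph of $\phi$ in $G\times H$. The kernel of the projection $\Gamma\to G$ is $\{1\}\times N_\phi$, which we identify with $N_\phi$, and the graph is a complement to it.

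Suppose first that $G$ or $H$ is abelian. Then $N_\phi$ is central in $\Gamma$, so $r(g,h)=h\phi(g)^{-1}$ is a homomorphism $\Gamma\to N_\phi$. Given $n\in N_\phi$, choose $g_i\to1$ with $\phi(g_i)\to n^{-1}$. The elements $(g_i,n\phi(g_i))$ tend to $1$ in $\Gamma$, and $r$ sends each of them to $n$. Thus $r$ maps every neighborhood of the identity onto $N_\phi$. By \cite[Theorem 3.2(2)]{CK}, this implies that every system $y_m=b_my_{m+1}^{m+1}$, $m\in\omega$, with coefficients $b_m\in N_\phi$ has a solution in $N_\phi$. Equivalently, $\operatorname{Ext}(\mathbb Q,N_\phi)=0$. A nontrivial abelian group with this property contains $\mathbb Z/p\mathbb Z$, $\mathbb Q$ or $\mathbb Z_p$ \cite{Fu}. So $N_\phi$ is trivial.

For solvable $G$ we induct on the length of the closed derived series. Let $Z$ be its last nontrivial term. By the abelian case $\phi$ is continuous on $Z$, so the graph $Z'$ of $\phi\upharpoonright Z$ is closed in $\Gamma$. It is normal, because a dense subgroup normalizes it. The continuous map $\Gamma/Z'\to G/Z$ has kernel $N_\phi Z'/Z'\cong N_\phi$, and $gZ\mapsto(g,\phi(g))Z'$ is a section of this map. The characteristic group of the section lies in that kernel and contains the image of $N_\phi$. It is therefore isomorphic to $N_\phi$, and it is trivial by induction.
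\end{proof}

We next recall algebraic extensions. Let $A\leq B$ be finitely generated subgroups of a locally free group $G$. One says that $B$ is \emph{algebraic} over $A$ if no proper free factor of $B$ contains $A$. The following facts come from the Kurosh subgroup theorem (see \cite{KM,MVW}). All groups in them are finitely generated subgroups of $G$.
\begin{enumerate}
\item[(A1)] If $B\leq E$ is algebraic over $A$, then every free factor of $E$ which contains $A$ contains $B$.
\item[(A2)] If $A\leq E$, there is a smallest free factor of $E$ containing $A$, and it is algebraic over $A$.
\item[(A3)] Being algebraic is transitive. If $B_i$ is algebraic over $A_i$ for $i=0,1$, then $\langle B_0,B_1\rangle$ is algebraic over $\langle A_0,A_1\rangle$.
\end{enumerate}

\begin{definition}
A subgroup $L\leq G$ is \emph{algebraically closed} if it contains every algebraic extension of each of its finitely generated subgroups. For any $S\leq G$, let $\cl(S)$ be the union of all algebraic extensions of finitely generated subgroups of $S$.
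\end{definition}

By (A3), $\cl(S)$ is an algebraically closed subgroup containing $S$. The union of a chain of algebraically closed subgroups is algebraically closed.

Finally, suppose that $G$ acts by automorphisms on a group $N$. A \emph{lift} of a subgroup $L\leq G$ is a homomorphism $L\to N\rtimes G$ whose composition with the projection to $G$ is the inclusion. The lifts are precisely the maps $g\mapsto d(g)g$ with $d:L\to N$ a crossed homomorphism. A lift is \emph{inner} if it has the form $g\mapsto\nu g\nu^{-1}$ for some $\nu\in N$.

\section{Theorem \ref{main}}\label{SecA}

We first prove an extension theorem for lifts, and then construct a group $N$ to which it applies. Up to Theorem \ref{extension}, $G$ is an arbitrary locally free group. Tuples are finite.

\begin{lemma}\label{relfree}
If $L\leq G$ is algebraically closed and $t$ is a tuple in $G$, then $\langle L,t\rangle=L*E$ for a finitely generated subgroup $E$.
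\end{lemma}

\begin{proof}
First, $L\cap B$ is a free factor of $B$ for every finitely generated $B\leq G$. To see this, let $P$ have maximal rank among the free factors of $B$ contained in $L$. For $\ell\in L\cap B$, the smallest free factor of $B$ containing $\langle P,\ell\rangle$ lies in $L$ by (A2). It has $P$ as a free factor, so it equals $P$. Hence $L\cap B=P$.

For finitely generated $A\leq L$, put $B_A=\langle A,t\rangle$ and write $B_A=(L\cap B_A)*E_A$. Fix $A$ for which $E=E_A$ has least rank. If $A\leq A'\leq L$ with $A'$ finitely generated, then $L\cap B_{A'}$ and $E$ generate $B_{A'}$. The resulting epimorphism
$$
(L\cap B_{A'})*E\longrightarrow B_{A'}=(L\cap B_{A'})*E_{A'}
$$
does not lower the rank, so it is an isomorphism. Every finite subset of $L$ lies in such an $A'$, and the lemma follows.
\end{proof}

Our next goal is to show that $\cl(\langle L,t\rangle)$ is countably generated over $L$. Among uncountably many algebraic extensions, two will be exchanged by an involution, and this will force them to agree modulo $L$. The involution comes from the familiar fact that linear groups are equationally Noetherian.

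\begin{lemma}\label{swap}
Let $t$ be a tuple in $G$ and let $u_\alpha$, $\alpha<\omega_1$, be tuples of a common length $m$. There are $\alpha\neq\beta$ and an automorphism of $\langle t,u_\alpha,u_\beta\rangle$ which fixes $t$ and exchanges $u_\alpha$ with $u_\beta$.
\end{lemma}

\begin{proof}
The group $G$ embeds in an ultraproduct of its finitely generated subgroups, each of which embeds in $\SL_2(\mathbb Q)$. So $G$ embeds in $\SL_2$ of a field. Call a subset of $G^m$ \emph{algebraic} if it is the solution set of a system of equations with coefficients in $G$. By Hilbert's basis theorem, algebraic sets satisfy the descending chain condition. Choose a minimal algebraic set $V$ which contains $u_\alpha$ for uncountably many $\alpha$. A proper algebraic subset of $V$ then contains $u_\alpha$ for only countably many $\alpha$.

Let $\mathcal W$ be the countable set of words $w(x,y)$, in two $m$-tuples of variables and with coefficients in $\langle t\rangle$, which are not identically $1$ on $V\times V$. For $w\in\mathcal W$, the set
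$$
\{x\in V\mid w(x,y)=1\text{ for all }y\in V\}
$$
is a proper algebraic subset of $V$. Choose $u_\alpha\in V$ outside all these sets. For $w\in\mathcal W$, the set $\{y\in V\mid w(u_\alpha,y)=1\}$ is now also a proper algebraic subset of $V$. Choose $\beta\neq\alpha$ with $u_\beta\in V$ outside all of these.

A word with coefficients in $\langle t\rangle$ therefore vanishes at $(u_\alpha,u_\beta)$ exactly when it vanishes on all of $V\times V$. The latter condition is symmetric in $x$ and $y$. So $(t,u_\alpha,u_\beta)$ and $(t,u_\beta,u_\alpha)$ satisfy the same relations.
\end{proof}

\begin{lemma}\label{involution}
Let $E$ be a free group of finite rank and $\sigma$ an automorphism of $E$ with $\sigma^2=1$. Let $P$ be a $\sigma$-invariant free factor of $E$, let $A\leq P$ be finitely generated, and let $t$ be a tuple fixed by $\sigma$. If $B\leq E$ is algebraic over $\langle A,t\rangle$, then $\sigma(B)\leq\langle P,B\rangle$.
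\end{lemma}

\begin{proof}
Form the double $D=E*_PE$, which is free of finite rank since $P$ is a free factor, and regard $E$ as its first factor. Let $\sigma$ act on both factors and let $\tau$ exchange them. This gives an action of the Klein four-group $\Phi$ on $D$. By the normal form for amalgams, the fixed subgroup of $\tau$ is $P$.

A finitely generated virtually free group acts on a tree without inversions and with finite vertex stabilizers \cite{KPS}. Let $T$ be such a tree for $D\rtimes\Phi$. The finite group $\Phi$ fixes a vertex $v$, and $D$ acts freely. Let $X=D\backslash T$, based at the image $*$ of $v$. Then $\pi_1(X,*)=D$, and $\Phi$ acts on $(X,*)$ inducing the given action on $D$.

If $\gamma\in\Phi$ fixes $g\in D$, then it fixes the segment $[v,gv]$ pointwise, so the reduced loop representing $g$ lies in the fixed subgraph $X^\gamma$. Conversely, loops at $*$ in $X^\gamma$ represent elements fixed by $\gamma$. Hence the component $Y$ of $*$ in $X^\tau$ has $\pi_1(Y,*)=P$. Since $\sigma$ and $\tau$ commute, $\sigma(Y)=Y$.

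Let $\Delta\to X$ be the based covering with fundamental group $B$. The reduced loops representing a finite generating set of $A$ lift to loops in $\Delta$. Their union with the base point is a connected subgraph $\Delta_A$ lying over $Y$. In the same way $t$ gives a connected subgraph $\Delta_t$ lying over $X^\sigma$. The group $\pi_1(\Delta_A\cup\Delta_t)$ is a free factor of $B$ containing $A$ and $t$, so it equals $B$.

It follows that $B$ is generated by elements $b=[pq^{-1}]$, where $p$ is a path in $\Delta_A$ and $q$ is a path in $\Delta_t$, both going from the base point to the same vertex. Indeed, cut a loop in $\Delta_A\cup\Delta_t$ into segments lying in one of the two subgraphs, and join each cut point to the base point both within $\Delta_A$ and within $\Delta_t$.

Project such a pair of paths to $X$, keeping their names. Then $\sigma$ fixes $q$, and so it fixes the endpoints of $p$. Therefore $\sigma(p)p^{-1}$ is a loop in $Y$, and
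$$
\sigma(b)b^{-1}=[\sigma(p)q^{-1}qp^{-1}]=[\sigma(p)p^{-1}]\in P.
$$
So $\sigma$ sends each of these generators into $\langle P,B\rangle$.
\end{proof}

\begin{proposition}\label{countable}
If $L\leq G$ is algebraically closed and $t$ is a tuple in $G$, then $\cl(\langle L,t\rangle)$ is generated by $L$ together with countably many elements.
\end{proposition}

\begin{proof}
By (A3), $\cl(\langle L,t\rangle)$ is the union of the algebraic extensions of the groups $\langle A,t\rangle$ with $A\leq L$ finitely generated. If the proposition fails, we can choose for $\alpha<\omega_1$ a finitely generated $A_\alpha\leq L$ and a group $B_\alpha$ algebraic over $\langle A_\alpha,t\rangle$ so that
$$
B_\beta\not\leq\langle L,B_\alpha\rangle\quad\text{whenever }\alpha<\beta.
$$
Let $u_\alpha$ list generators of $A_\alpha$ followed by generators of $B_\alpha$. After passing to an uncountable subfamily, the lengths of the two lists do not depend on $\alpha$.

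Lemma \ref{swap} gives $\alpha<\beta$ and an automorphism $\sigma$ of $E=\langle B_\alpha,B_\beta\rangle$ with $\sigma^2=1$ which fixes $t$, exchanges $A_\alpha$ with $A_\beta$, and exchanges $B_\alpha$ with $B_\beta$. Let $P$ be the smallest free factor of $E$ containing $\langle A_\alpha,A_\beta\rangle$. It is $\sigma$-invariant, and it lies in $L$ by (A2). Lemma \ref{involution} now gives
$$
B_\beta=\sigma(B_\alpha)\leq\langle P,B_\alpha\rangle\leq\langle L,B_\alpha\rangle,
$$
contrary to the choice of the family.
\end{proof}

\begin{theorem}\label{extension}
Let a locally free group $G$ act on a group $N$, and suppose that all lifts of finitely generated subgroups of $G$ are inner. Then every lift of an algebraically closed subgroup $L_0\leq G$ extends to a lift of $G$. If $N$ is nontrivial, $L_0$ is countable and $G$ is uncountable, then there are at least $2^{|G|}$ extensions.
\end{theorem}

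\begin{proof}
As long as $L_\alpha\neq G$, pick $t_\alpha\notin L_\alpha$ and put $L_{\alpha+1}=\cl(\langle L_\alpha,t_\alpha\rangle)$. Take unions at limit ordinals. This is a chain of algebraically closed subgroups which ends at $G$, so it suffices to extend a lift $\phi$ of $L=L_\alpha$ to $L_{\alpha+1}$.

By Proposition \ref{countable} and Lemma \ref{relfree}, the group $L_{\alpha+1}$ is the union of a chain
$$
\langle L,t_\alpha\rangle=L*E_0\leq L*E_1\leq L*E_2\leq\cdots
$$
with each $E_n$ free of finite rank. Extend $\phi$ to $L*E_0$ by lifting a basis of $E_0$ arbitrarily.

Suppose that $\phi$ has been defined on $L*E_n$. Choose a finitely generated $P\leq L$ with $E_n\leq\langle P,E_{n+1}\rangle$. By hypothesis there is $\nu\in N$ such that $\phi(g)=\nu g\nu^{-1}$ for all $g\in\langle P,E_n\rangle$. Let $\phi'$ be the lift of $L*E_{n+1}$ which equals $\phi$ on $L$ and is conjugation by $\nu$ on $E_{n+1}$. Then $\phi'$ is conjugation by $\nu$ on $\langle P,E_{n+1}\rangle$, and in particular on $E_n$. So $\phi'$ agrees with $\phi$ on both $L$ and $E_n$, and hence extends $\phi$. The union over all $n$ is the required lift of $L_{\alpha+1}$.

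Under the additional hypotheses we have $|L_\alpha|\leq|\alpha|+\aleph_0$, so the chain has $|G|$ successor steps. At each of them $E_0$ is nontrivial, and there are at least two ways to lift its basis. Different sequences of choices give different lifts of $G$.
\end{proof}

We now return to $\Fh$. Call an action of $\Fh$ on a set \emph{smooth} if each point is fixed by some $U_k$. For an action on a discrete group this is the same as continuity. If $\Fh$ acts on a group $N$, then the subgroup $N^{U_k}$ of elements fixed by $U_k$ is invariant, because $U_k$ is normal, and it carries an action of $F_k=\Fh/U_k$.

\begin{lemma}\label{construction}
There is a smooth action of $\Fh$ on a free group $N$ of countably infinite rank such that all lifts of finitely generated subgroups of $\Fh$ are inner.
\end{lemma}

\begin{proof}
We construct groups $H_i=N_i\rtimes\Fh$, where $N_i$ is a countable free group with a smooth action. Let $N_0$ be trivial.

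Given $H_i$, let $\Lambda_i$ be the set of quadruples $\lambda=(k,B,e,j)$ in which $k,j\in\omega$, the subgroup $B\leq F_k$ is finitely generated, and $e:B\to N_i^{U_k}$ is a crossed homomorphism. The index $j$ only provides repetitions, which will be used in Section \ref{SecB}. The set $\Lambda_i$ is countable, as $e$ is determined by its values on generators of $B$. For each $\lambda$, the map $g\mapsto e(p_k(g))g$ is a lift of $p_k^{-1}(B)$, and in particular an injective homomorphism. Let $H_{i+1}$ be the multiple HNN extension of $H_i$ with stable letters $\nu_\lambda$, $\lambda\in\Lambda_i$, and relations
\begin{equation}\label{hnn}
\nu_\lambda g\nu_\lambda^{-1}=e(p_k(g))\,g\qquad\text{for }g\in p_k^{-1}(B).
\end{equation}

Killing $N_i$ and all stable letters retracts $H_{i+1}$ onto $\Fh$. Let $N_{i+1}$ be the kernel. It is generated by $N_i$ and the $\Fh$-conjugates of the stable letters. By \eqref{hnn}, the letter $\nu_\lambda$ commutes with $U_k$. Hence it has only countably many $\Fh$-conjugates, and they all commute with $U_k$. So $N_{i+1}$ is countable and the action on it is smooth.

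Consider the action of $N_{i+1}$ on the Bass--Serre tree of $H_{i+1}$. Edge stabilizers are trivial, since the retraction is injective on the edge groups. The action is transitive on vertices, since $N_{i+1}H_i=H_{i+1}$, and the stabilizer of the base vertex is $N_{i+1}\cap H_i=N_i$. By Bass--Serre theory \cite{Se}, $N_{i+1}$ is the free product of $N_i$ with a free group. That free group has infinite rank, because there are infinitely many orbits of edges. Thus $N=\bigcup_iN_i$ is free of countably infinite rank, and the action on $N$ is smooth.

Let $A\leq\Fh$ be finitely generated and let $g\mapsto d(g)g$ be a lift of $A$. Choose $i$ and $k$ so large that $d$ sends a finite generating set of $A$ into $N_i^{U_k}$ and, by Lemma \ref{higman}, $p_k$ is injective on $A$. As $N_i^{U_k}$ is an invariant subgroup, it contains all of $d(A)$. Therefore $d=e\circ p_k$ for a crossed homomorphism $e$ on $B=p_k(A)$. By \eqref{hnn}, the lift is conjugation by $\nu_{(k,B,e,0)}\in N$.
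\end{proof}

\begin{lemma}\label{start}
The subgroup $L_0=\bigcup_kF_k$ is algebraically closed in $\Fh$.
\end{lemma}

\begin{proof}
Let $B$ be algebraic over $A\leq F_k$. For large $j\geq k$ the map $p_j$ is injective on $B$, so $p_j(B)$ is algebraic over $p_j(A)=A$. Since $F_k$ is a free factor of $F_j$, (A1) gives $p_j(B)\leq F_k$. Thus $p_j(b)=p_k(b)$ for all $b\in B$ and all large $j$, which means that $B\leq F_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ from Lemma \ref{construction}, and let $\{n_j\}_{j\in\omega}$ list each element of $N$ infinitely often. The group $L_0$ is free on $\{a_j\}_{j\in\omega}$, so $a_j\mapsto n_ja_j$ defines a lift of $L_0$. By Lemma \ref{start} and Theorem \ref{extension}, it extends to a lift $\phi(g)=d(g)g$ of $\Fh$. Since $a_j\in U_k$ for $j\geq k$, we have $d(U_k)=N$ for every $k$. Consequently $d(gU_k)=d(g)\cdot g(N)=N$ for every $g$, which proves the first assertion.

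(1) The action is smooth, so $H$ is a Polish group in the product topology. The open subgroups $U_k$ form a neighborhood basis at the identity, and hence $H$ is isomorphic to a closed subgroup of $S_\infty$. An abelian subgroup of $H$ meets $N$ in a trivial or infinite cyclic group, and its image in $\Fh$ is trivial or infinite cyclic by Lemma \ref{higman}. It is therefore free abelian of rank at most $2$.

Let $S\leq H$ have cardinality $<2^{\aleph_0}$. Its image in $\Fh$ is residually free, and a residually slender group of cardinality $<2^{\aleph_0}$ is slender in each of the three senses \cite[Theorem B]{CK}. So a homomorphism to $S$ from a completely metrizable or locally compact Hausdorff group sends an open subgroup into the free group $S\cap N$, and Dudley's theorem applies to this restriction. For the Hawaiian earring group one argues in the same way with a tail subgroup, which is again a Hawaiian earring group, and uses Higman's theorem.

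(2) The groups $N$ and $\Fh$ are P-slender by Observation \ref{residual}. For $n\in N$, the elements $\phi(a_j)=na_j$ with $n_j=n$ converge to $n$, while $a_j\to1$. So $N\leq N_\phi$. Conversely $N_\phi\leq\bigcap_kNU_k=N$.

(3) The group $M$ is free abelian of countable rank and the action on it is smooth. An abelian subgroup of $M\rtimes\Fh$ is an extension of a subgroup of $M$ by a trivial or infinite cyclic group, so it is countable and free abelian.

A finitely generated $A\leq\Fh$ is free, so any lift of $A$ to $M\rtimes\Fh$ is the image of a lift to $N\rtimes\Fh$ and is therefore inner. Theorem \ref{extension}, applied to $M$, gives $2^{2^{\aleph_0}}$ crossed homomorphisms $c:\Fh\to M$. As $M$ is abelian, each of them defines an automorphism $mg\mapsto m\,c(g)\,g$ of $M\rtimes\Fh$. Transporting the topology by these automorphisms gives Polish group topologies. Two automorphisms give the same topology only if they differ by a continuous automorphism, and there are at most $2^{\aleph_0}$ of those. This leaves $2^{2^{\aleph_0}}$ topologies.
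\end{proof}

\begin{remark}
The diagonal arguments of Higman and Dudley rest on the scarcity of roots in a free group. For a crossed homomorphism, squaring is replaced by the twisted map $z\mapsto z\cdot g(z)$, since $d(g^2)=d(g)\cdot g(d(g))$. In our group $N$ this map is surjective for every $g\neq1$. Indeed, given $n\in N$, the lift $g^2\mapsto ng^2$ of $\langle g^2\rangle$ is inner, so $ng^2=(\nu g\nu^{-1})^2$ for some $\nu\in N$.

The infinite rank of $N$ is essential. A continuous action on a finitely generated discrete group has open kernel, and on that kernel a crossed homomorphism is an ordinary homomorphism.
\end{remark}

\section{Theorem \ref{dense}}\label{SecB}

We keep the groups $H_i$, $N$ and $H=\bigcup_iH_i$, and the homomorphism $\phi:\Fh\to H$, from the preceding section. It is enough to map $H$ to $\Sigma$ so that $\Fh$ is mapped continuously and $N$ has dense image.

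The group $S_\infty$ is the wreath product with $K$ trivial, so there are two cases, which we treat together. By a \emph{space} we mean
\begin{enumerate}
\item[(a)] a free right $K$-set with a countably infinite number of orbits, each orbit carrying the topology of $K$; or
\item[(b)] a complex inner product space of countably infinite algebraic dimension.
\end{enumerate}
Automorphisms are $K$-equivariant bijections in case (a) and surjective linear isometries in case (b). With the topology of pointwise convergence, the automorphism group of a space in case (a) is $K^\omega\rtimes S_\infty$. In case (b) the automorphisms extend to the completion, whose unitary group is $U(\ell^2)$.

Call an automorphism \emph{finitary} if it is the identity outside finitely many orbits in case (a), or the identity on the orthogonal complement of a finite-dimensional subspace in case (b). Suppose that $\Fh$ acts smoothly by automorphisms on a space. Then each finitary automorphism commutes with some $U_k$. Indeed, for large $k$ the group $U_k$ fixes the finitely many orbits, or the finite-dimensional subspace, pointwise, and it preserves the complement.

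\begin{lemma}\label{induce}
Suppose that $H_i$ acts by automorphisms on a space $X_i$, with $\Fh$ acting smoothly. There is a space $X_{i+1}\supseteq X_i$ and an action of $H_{i+1}$ on it by automorphisms such that
\begin{enumerate}
\item the action extends that of $H_i$ on $X_i$, and $\Fh$ acts smoothly on $X_{i+1}$;
\item every finitary automorphism of $X_i$ is a pointwise limit on $X_i$ of elements of $N_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_i'\leq H_{i+1}$ be generated by $H_i$ and those stable letters $\nu_{(k,B,e,j)}$ for which $B$ is trivial. This subgroup is the HNN extension of $H_i$ on these letters. For such a letter, \eqref{hnn} says only that it commutes with $U_k$, and there are infinitely many such letters for each $k$.

Choose a countable dense subset of the finitary automorphisms of $X_i$. Each member commutes with some $U_k$, so we can assign to it its own stable letter with that value of $k$. Let these letters act by the corresponding automorphisms, and let the other stable letters of $H_i'$ act trivially. This extends the action on $X_i$ to $H_i'$ and secures (2).

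Now induce from $H_i'$ to $H_{i+1}$. Thus $X_{i+1}$ is the disjoint union in case (a), or the algebraic orthogonal direct sum in case (b), of copies $hX_i$ indexed by the cosets $hH_i'$. There are countably many cosets, since $\Fh\leq H_i'$ has countable index in $H_{i+1}$. So $X_{i+1}$ is a space.

For smoothness, take $x\in X_i$ and write $h=ng$ with $n\in N_{i+1}$ and $g\in\Fh$. If $U_k$ fixes $x$ and centralizes $n$, then for $u\in U_k$ we have
$$
uhx=ng(g^{-1}ug)x=hx.
$$
Every point of $X_{i+1}$ has the form $hx$ or, in case (b), is a finite sum of such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
Start with the trivial action of $H_0=\Fh$ on a space $X_0$, and apply Lemma \ref{induce} repeatedly. The union $X=\bigcup_iX_i$ is a space on which $H$ acts, and we obtain a homomorphism $\rho:H\to\Sigma$. By smoothness, $\rho$ is continuous on $\Fh$.

We claim that $\rho(N)$ is dense. Let $s\in\Sigma$ and let $Q\subseteq X$ be finite. In case (a), choose $i$ with $Q\cup s(Q)\subseteq X_i$. Some finitary automorphism of $X_i$ then agrees with $s$ on $Q$. In case (b), take an orthonormal basis of the span of $Q$ and approximate its image under $s$ by an orthonormal family in $X$. Both families lie in some $X_i$, and a finitary automorphism of $X_i$ carries the first to the second. In either case Lemma \ref{induce}(2) shows that elements of $\rho(N)$ approximate $s$ on $Q$ as closely as we wish. This proves the claim.

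Now consider $\rho\circ\phi:\Fh\to\Sigma$. For $n\in N$, the elements $\rho(\phi(a_j))=\rho(n)\rho(a_j)$ with $n_j=n$ converge to $\rho(n)$, while $a_j\to1$. Hence the characteristic group of $\rho\circ\phi$ contains $\rho(N)$. Being closed, it is all of $\Sigma$.
\end{proof}

Our method needs the action on $N$ to remain nontrivial on every open subgroup of $\Fh$, since otherwise $d$ would restrict to an ordinary homomorphism there. For this reason $H$ has no compatible two-sided invariant metric: with such a metric, $\Fh$ would contain an open normal subgroup of $H$, and that subgroup would centralize $N$. Theorem \ref{main} therefore leaves the following undecided.

\begin{question}
Is there a non-discrete cotorsion-free Polish group which admits a compatible two-sided invariant metric and is not P-slender?
\end{question}

\end{document}
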